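\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb,url}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \numberwithin{equation}{section}

\begin{document}

\title{Resolution of Reuvers' Symplectic Majorization Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reuvers conjectured that, for the $\Sp(2r)$-covariant channels which add or remove a box of a Young diagram, the output of a coherent state majorizes every other output. We prove the conjecture for $r\le 2$ and disprove it for every $r\ge 3$.
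\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The subject of this paper is a conjecture of Reuvers \cite[\S2.7]{Reuvers} on coherent states of the compact symplectic group. For the representation theory of the classical groups, see \cite{GW}.

Lieb and Solovej showed that coherent states give majorizing outputs for the cloning channels of $\operatorname{SU}(2)$ \cite{LS1}, and of the symmetric powers of $\operatorname{SU}(N)$ \cite{LS2}. Reuvers \cite{Reuvers} treated arbitrary irreducible representations of the unitary group, for the channels that add or remove one box. He conjectured that majorization holds for $\Sp(2r)$ as well, and reported numerical tests for $r=2,3,4$ that found no violation.

Put $n=2r$ and $V=\CC^n$. For a partition $\mu$ with at most $r$ rows, let $V_\mu$ be the irreducible representation of $\Sp(2r)\subset\Un(n)$ with highest weight $\mu$, and let $v$ be a unit highest weight vector. The \emph{coherent states} form the orbit of $v$. Suppose that $\nu=\mu\pm\eps_m$, obtained by adding or removing a box in row $m$, is again such a partition. There is an equivariant isometry
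\[
\iota:V_\mu\longrightarrow V_\nu\otimes V,
\]
unique up to a phase, and tracing out either factor gives a channel.

Write $\sigma_k(X)$ for the sum of the $k$ largest eigenvalues of a Hermitian operator $X$. We say that \emph{majorization holds for $(\mu,\nu)$} if, for every $k$, coherent inputs maximize $\sigma_k$ of the output. Since $\sigma_k$ is convex, only pure inputs matter. On these the two channels have the same nonzero eigenvalues, so the choice of channel is immaterial. We take the conjecture to be the statement in the following theorem.

\begin{theorem}
\label{main}
Majorization holds for all pairs $(\mu,\mu\pm\eps_m)$ of $\Sp(2r)$ if and only if $r\le2$.
\end{theorem}

This follows from two more precise results. Let $\ell$ be the number of rows of $\mu$, and set
\[
x_a=\mu_a+r+1-a,\qquad d_a=\mu_a-\mu_{a+1},\qquad L=x_m .
\]

\begin{theorem}
\label{fails}
Let $\nu=\mu+\eps_m$. Suppose that $\ell\ge m+2$, $d_m>0$, $d_{\ell-1}>0$, and
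\begin{equation}
\label{criterion}
\frac{L+1}{L}\prod_{a=m+1}^r\frac{(L+1)^2-x_a^2}{L^2-x_a^2}>\frac{L+x_\ell+1}{L-x_\ell}.
\end{equation}
Then majorization fails for $(\mu,\nu)$. If $\mu_\ell=1$, then \eqref{criterion} follows from the other hypotheses.
\end{theorem}

\begin{theorem}
\label{holds}
Majorization holds for $(\mu,\nu)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu=\mu-\eps_m$;
\item[(b)] $\nu=\mu+\eps_1$, $\ell\le3$, and some hypothesis of Theorem~\ref{fails} is not satisfied;
\item[(c)] $\nu=\mu+\eps_2$ and $r=2$.
\end{enumerate}
Moreover, for any $\nu=\mu+\eps_m$, coherent inputs maximize $\sigma_k$ for all $k$ outside the range $n-m-\ell+2\le k\le n-m$.
\end{theorem}

Cases (a)--(c) cover all pairs with $r\le2$. For $r\ge3$ and any row $m\le r-2$, Theorem~\ref{fails} applies to the staircase $\mu=(m+2,\ldots,2,1)$. This gives Theorem~\ref{main}.

Thus the conjecture is true in every rank for removing a box, but it fails already for adding a box to the first row. For $m=1$ the left side of \eqref{criterion} is $\dim V_\nu/\dim V_\mu$, and the two theorems decide every diagram with at most three rows. For $\Sp(6)$, for instance, majorization fails for $(6,5,2)$ and for all $(a,b,1)$ with $a>b>1$, while it holds for $(5,4,2)$. We do not classify all pairs for $r\ge3$, and the counterexamples say nothing against the weaker statement that coherent states minimize the output entropy.

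To reformulate the problem for $\nu=\mu+\eps_m$, let $P$ be the orthogonal projection of $V_\mu\otimes V$ onto $V_\nu$. For a unit vector $\psi\in V_\mu$, define an operator $N(\psi)\ge0$ on $V$ by
\begin{equation}
\label{N-def}
\langle u,N(\psi)u\rangle=C\,\|P(\psi\otimes u)\|^2,
\end{equation}
where $C>0$ is a constant. Let $e_1,\ldots,e_n$ be the standard basis, ordered by decreasing weight. Under the equivariant identification $V\cong\overline V$, Schur's lemma gives
\begin{equation}
\label{iota}
\iota\psi=\text{const}\cdot\sum_a P(\psi\otimes e_a)\otimes\overline{e_a}.
\end{equation}
Hence the output on $V$ has the spectrum of $N(\psi)/\tr N(\psi)$, and $\tr N(\psi)$ does not depend on $\psi$. Majorization therefore means that $\sigma_k(N(\psi))\le\sigma_k(N(v))$ for all $k$ and $\psi$.

For $1\le s\le r$ and $1\le a\le r+1$, define
\begin{gather*}
\tau_s(z)=1+\frac{d_s}{z-x_s}=\frac{z-1-x_{s+1}}{z-x_s},\qquad
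T_a(z)=\prod_{s=a}^r\tau_s(z),\\
t_a=T_a(L+1),\qquad y_a=T_a(-L),\qquad b_a=\frac{2Ly_a+t_a}{2L+1}.
\end{gather*}
The starting point for both theorems is the following formula, which also fixes $C$. We use it in Sections~\ref{fails-section} and~\ref{holds-section}, and prove it in Section~\ref{symbol-proof-section}.

\begin{lemma}
\label{coherent}
For a suitable $C$, one has $N(v)=\diag(t_1,\ldots,t_r,b_r,\ldots,b_1)$.
\end{lemma}

\section{Covariant maps and their symbols}
\label{symbol-section}

Let $W_\mu$ be the irreducible $\Un(n)$-module of highest weight $\mu$. When $\mu$ is a partition with at most $r$ rows, we realize $W_\mu$ in $V^{\otimes|\mu|}$, and we realize $V_\mu$ as the $\Sp(2r)$-submodule generated by its highest weight vector $v$. For $\ell\le j\le r$, the space
\[
W_\mu^{(j)}=W_\mu\cap(\CC^j)^{\otimes|\mu|}
\]
is the irreducible $\Un(j)$-module generated by $v$. It lies in $V_\mu$, because every unitary operator on $\CC^j$ extends to an element of $\Sp(2r)$.

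Consider an irreducible module of a unitary or symplectic group. A \emph{covariant map} is an equivariant linear map $X$ from operators on this module to operators on the defining representation. We write $X(\psi)$ for $X(\psi\psi^*)$, where $\psi$ is a unit vector. By Schur's lemma, $\tr X(\psi)$ is constant. The operator $X(v)$ commutes with the maximal torus and so is diagonal. We call its diagonal the \emph{symbol} of $X$. The following fact is standard; see \cite{Simon}.

\begin{proposition}
\label{symbol}
A covariant map is determined by its symbol.
\end{proposition}

\begin{proof}
The operator $vv^*$ is the tensor product of a highest weight vector and a lowest weight vector of the dual module. Such a vector generates the whole tensor product.
\end{proof}

We use three constructions. Write $\omega_s=\eps_1+\cdots+\eps_s$, with $\omega_0=0$.

First, call $\kappa$ a \emph{summand} of $\mu$ if $\kappa$ and $\mu-\kappa$ are both dominant. Then $W_\mu\subset W_\kappa\otimes W_{\mu-\kappa}$, and $v$ is the product of the highest weight vectors. Composing with the partial trace turns a covariant map for $\kappa$ into one for $\mu$ with the same symbol. By convexity, upper bounds on $\sigma_k$ are inherited. The same applies to $V_\mu\subset V_\kappa\otimes V_{\mu-\kappa}$.

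Second, if $d_s>0$ then $\omega_s$ is a summand of $\mu$. The one-particle density matrix on $W_{\omega_s}=\Lambda^sV$ then gives a $\Un(n)$-covariant map $\gamma_s$ for $\mu$, with
\[
\text{symbol }(1^s,0^{n-s}),\qquad 0\le\gamma_s(\psi)\le1,\qquad \tr\gamma_s(\psi)=s.
\]
In the formulas below, the coefficient of $\gamma_s$ is zero whenever $d_s=0$, and the term is then omitted.

Third, put $a'=n+1-a$, and put $\eta_a=1$ for $a\le r$ and $\eta_a=-1$ for $a>r$. Let $Je_a=\eta_ae_{a'}$, so that $\Sp(2r)=\{g\in\Un(n):J\overline gJ^{-1}=g\}$. The operation $\theta(X)=JX^{T}J^{-1}$ preserves spectra and $\Sp(2r)$-covariance, and it reverses symbols.

We also need the unitary case. If $\mu+\eps_m$ is dominant, let $A$ be defined as in \eqref{N-def}, using the projection of $W_\mu\otimes V$ onto $W_{\mu+\eps_m}$. If $\mu-\eps_m$ is dominant, let $M(\psi)$ be the reduced state on $V$ of $\psi\in W_\mu\subset W_{\mu-\eps_m}\otimes V$. Both maps may be rescaled by positive constants. The majorization below is due to Reuvers \cite{Reuvers}; for completeness, Section~\ref{casimir-section} includes a proof.

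\begin{proposition}
\label{unitary}
Let $\mu$ be a dominant weight of $\Un(n)$. The symbol $(p_a)$ of $A$ satisfies
\[
p_a=0\quad(a<m),\qquad \frac{p_a}{p_{a+1}}=1+\frac{d_a}{x_m+1-x_a}\quad(m\le a<n),
\]
and the symbol $(p_a)$ of $M$ satisfies
\[
p_a=0\quad(a>m),\qquad \frac{p_{a+1}}{p_a}=1+\frac{d_a}{x_{a+1}+1-x_m}\quad(a<m).
\]
For $X=A$ and $X=M$, one has $\sigma_k(X(\psi))\le\sigma_k(X(v))$ for all $k$ and $\psi$.
\end{proposition}

The two groups are related as follows.

\begin{lemma}
\label{embed}
Let $\lambda$ and $\lambda+\eps_m$ be partitions with at most $r$ rows. Inside $W_\lambda\otimes V$, the submodule $V_{\lambda+\eps_m}$ of $V_\lambda\otimes V$ is contained in $W_{\lambda+\eps_m}$ and has the same highest weight vector.
\end{lemma}

\begin{proof}
The highest weight of $W_{\lambda+\eps_m}$ is supported on the first $r$ coordinates. Its highest weight vector therefore lies in $W_\lambda^{(r)}\otimes\CC^r\subset V_\lambda\otimes V$. It is also a highest weight vector for $\Sp(2r)$, and $V_\lambda\otimes V$ is multiplicity free.
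\end{proof}

\section{Lemma~\ref{coherent} Implies Theorem~\ref{fails}}
\label{fails-section}

Let $\nu=\mu+\eps_m$ be arbitrary for now. The definitions give
\begin{equation}
\label{monotone}
t_1=\cdots=t_{m-1}=0,\qquad t_m\ge\cdots\ge t_{r+1}=1,\qquad 0<y_1\le\cdots\le y_{r+1}=1,
\end{equation}
and $t_a=y_a=b_a=1$ for $a>\ell$. For $m\le s\le r$,
\begin{equation}
\label{difference}
b_{s+1}-b_s=\frac{d_s}{2L+1}\left(\frac{2Ly_{s+1}}{L+x_s}-\frac{t_{s+1}}{L+1-x_s}\right).
\end{equation}
By \eqref{monotone}, the expression in parentheses increases with $s$. So the sequence $b_m,\ldots,b_{r+1}$ first weakly decreases and then weakly increases.

The $\Un(n)$-covariant map
\[
\mathcal T_z=1+\sum_{s=1}^{\ell}\bigl(T_s(z)-T_{s+1}(z)\bigr)\gamma_s
\]
has symbol $(T_1(z),\ldots,T_r(z),1^r)$. Normalize $A$ with the same constant $C$ as $N$. Lemma~\ref{embed} shows that $N\le A$ on $V_\mu$. It also shows that their symbols have the same $m$-th entry, since $v\otimes e_m$ projects to a multiple of the common highest weight vector. By Lemma~\ref{coherent} and Propositions~\ref{symbol} and~\ref{unitary}, it follows that $A=\mathcal T_{L+1}$. Put
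\[
Q=1-\frac{2L\,\mathcal T_{-L}+\mathcal T_{L+1}}{2L+1},\qquad q_a=1-b_a .
\]
The symbol of $Q$ is $(q_1,\ldots,q_r,0^r)$. Comparing symbols for $\Sp(2r)$, we obtain
\begin{equation}
\label{decomposition}
N(\psi)=A(\psi)-\theta\bigl(Q(\psi)\bigr)\qquad(\psi\in V_\mu).
\end{equation}
In particular $Q\ge0$ on $V_\mu$, and $0<b_a\le1$.

The entries $T_a(z)$ are products over final segments of rows. The next proposition, proved in Section~\ref{fraction-section}, shows that products over arbitrary sets of rows occur for other states. For $S\subset\{1,\ldots,\ell-1\}$, define $\xi=(\xi_1,\ldots,\xi_{\ell-1})$ by
\[
\xi_s=\mu_{s+1}\quad(s\in S),\qquad \xi_s=\mu_s\quad(s\notin S).
\]
Since $\xi$ interlaces $\mu$, there is a unit vector $\psi_S\in W_\mu^{(\ell)}$ which is a highest weight vector of weight $\xi$ for $\Un(\ell-1)$.

\begin{proposition}
\label{subset}
One has $\displaystyle\langle e_\ell,\mathcal T_z(\psi_S)e_\ell\rangle=\tau_\ell(z)\prod_{s\in S}\tau_s(z)$.
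\end{proposition}

Now assume the hypotheses of Theorem~\ref{fails}. Let $S\subset\{m,\ldots,\ell-1\}$, and put $b_S=1-\langle e_\ell,Q(\psi_S)e_\ell\rangle$. We compute the trace of $N(\psi_S)$ on the span of the $m+\ell-2$ vectors
\[
e_1,\ldots,e_{m-1},\ e_{1'},\ldots,e_{(\ell-1)'}.
\]
For $a<m$, the first $m-1$ coordinates of the weight of $\psi_S\otimes e_a$ have a larger sum than those of $\nu$. So $A(\psi_S)$, and with it $N(\psi_S)$, vanishes on $e_a$. Each $\gamma_s(\psi_S)$ is supported on $\CC^\ell$. Hence $Q(\psi_S)$ is supported there, and $A(\psi_S)$ is the identity on the orthogonal complement. By \eqref{decomposition}, the trace in question is
\begin{equation}
\label{test}
(\ell-1)-\bigl(\tr Q-(1-b_S)\bigr)=b_1+\cdots+b_\ell-b_S .
\end{equation}
The sum of the $m+\ell-2$ smallest eigenvalues of $N(\psi_S)$ is at most \eqref{test}. For $N(v)$ this sum is $b_1+\cdots+b_\ell-\max_{a\le\ell}b_a$. Since the traces agree, majorization fails as soon as $b_S>\max_{a\le\ell}b_a$.

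By \eqref{monotone}, $b_a<b_m$ for $a<m$. Together with \eqref{difference}, this shows that the maximum is $b_m$ or $b_\ell$. It suffices to exceed each of them by some $b_S$. Proposition~\ref{subset} gives
\begin{equation}
\label{beat-last}
b_{\{m\}}-b_\ell=\frac{d_m(t_\ell-y_\ell)}{2L+1}>0,
\end{equation}
because $t_\ell>1>y_\ell$. For $S=\{m,\ldots,\ell-2\}$, the product in Proposition~\ref{subset} is
\[
\frac{T_m(z)}{\tau_{\ell-1}(z)}=T_m(z)\left(1-\frac{d_{\ell-1}}{z-1-x_\ell}\right),
\]
and therefore
\begin{equation}
\label{beat-first}
b_{\{m,\ldots,\ell-2\}}-b_m=\frac{d_{\ell-1}}{2L+1}\left(\frac{2Ly_m}{L+x_\ell+1}-\frac{t_m}{L-x_\ell}\right).
\end{equation}
Since $x_m=L$ and $x_{r+1}=0$, the quantity
\[
\frac{2Ly_m}{t_m}=2L\prod_{s=m}^r\frac{(L+1+x_{s+1})(L+1-x_s)}{(L+x_s)(L-x_{s+1})}
\]
equals the left side of \eqref{criterion}. So \eqref{beat-first} is positive exactly when \eqref{criterion} holds, and majorization then fails.

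Finally, suppose that $\mu_\ell=1$. Put $c=r-\ell$ and $f(x)=\bigl((L+1)^2-x^2\bigr)/(L^2-x^2)$. Then $x_\ell=c+2$, and the factors from the empty rows telescope:
\[
\frac{L+1}{L}\prod_{a>\ell}f(x_a)=\frac{L+c+1}{L-c}.
\]
The left side of \eqref{criterion} divided by the right side is thus
\[
\frac{1}{f(c+1)}\prod_{m<a<\ell}f(x_a).
\]
The product is nonempty, each $x_a$ in it exceeds $c+1$, and $f$ is increasing and greater than $1$ on $[0,L)$. The ratio is therefore greater than $1$. This proves Theorem~\ref{fails}.

\begin{example}
One case can be checked without Proposition~\ref{subset}. Take $r=3$, $\mu=(3,2,1)$ and $m=1$. Lemma~\ref{coherent} gives
\[
80\,N(v)=\diag(256,128,96,72,68,73).
\]
Up to a determinant twist, $W_\mu^{(3)}$ is the space of traceless $3\times3$ matrices $Z$, and $v$ is the matrix unit in position $(1,3)$. By Proposition~\ref{symbol} for $\Un(3)$, we have on $\CC^3$
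\[
80\,A=128+128\,ZZ^*-32\,Z^*Z,\qquad 80\,(1-Q)=68+5\,ZZ^*+4\,Z^*Z .
\]
For $Z=\diag(1,1,-2)/\sqrt6$, the eigenvalues of $80\,N$ are
\[
192,\quad144,\quad144,\quad74,\quad69.5,\quad69.5 .
\]
The output has $\sigma_4=554/693$, whereas a coherent state gives $553/693$.
\end{example}

\section{Lemma~\ref{coherent} Implies Theorem~\ref{holds}}
\label{holds-section}

Apply Lemma~\ref{embed} with $\lambda=\mu-\eps_m$. It shows that the channel which removes a box is the restriction of $M$ to $V_\mu$. Since $v\in V_\mu$, case (a) follows from Proposition~\ref{unitary}.

Next we prove the last assertion of the theorem. We have
\[
\sigma_k(N(\psi))\le\sigma_k(A(\psi))\le\sigma_k(A(v)).
\]
The $n-m-\ell+1$ largest eigenvalues of $A(v)$ are $t_m,\ldots,t_r$ and $r-\ell$ ones, and all of them occur in $N(v)$. This settles $k\le n-m-\ell+1$. For $k\ge n-m+1$ we have $\sigma_k(N(v))=\tr N$, and there is nothing to prove.

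\subsection*{Case (b)}
Here $m=1$, so $A\ge1$ by \eqref{monotone}. By \eqref{decomposition}, the sum of the $j$ smallest eigenvalues of $N(\psi)$ is at least $j-\sigma_j(Q(\psi))$. Equality holds for $\psi=v$ when $j\le\ell$. In view of the previous paragraph, it remains to show that
\[
\sigma_j(Q(\psi))\le\sigma_j(Q(v))\qquad(1\le j\le\ell-1).
\]

We have $Q=\sum_s(q_s-q_{s+1})\gamma_s$. By \eqref{difference}, there is an index $i$ such that the coefficients are nonpositive for $s<i$ and nonnegative for $s\ge i$. Hence $Q\le q_i$, which settles $j=1$.

This leaves $\ell=3$ and $j=2$. Write
\[
Q=-\alpha\gamma_1+\beta\gamma_2+q_3\gamma_3,\qquad \alpha=b_1-b_2,\qquad \beta=b_3-b_2 .
\]
We have $q_3\ge0$, and $\alpha=d_1(t_2-y_2)/(2L+1)\ge0$ by \eqref{difference}. Fix $\psi$ and an orthogonal projection $\Pi$ of rank two on $V$, and put $g_s=\tr\Pi\gamma_s(\psi)\in[0,2]$. It suffices to show that
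\begin{equation}
\label{goal}
\tr\Pi Q(\psi)=-\alpha g_1+\beta g_2+q_3g_3\le\max(q_1+q_2,\ q_2+q_3).
\end{equation}
If $\beta=0$, the left side is at most $2q_3=q_2+q_3$. If $\beta>0$ and $d_1=0$, it is at most $2q_2=q_1+q_2$. Two cases remain.

Suppose that $\beta<0$, so that $d_2>0$. The map $M$ for the third row of the summand $d_2\omega_2+\omega_3$ has symbol $(1,1,d_2+1,0,\ldots,0)$. Proposition~\ref{unitary} therefore gives
\[
(d_2+1)g_3-d_2g_2\le d_2+2 .
\]
Write
\begin{equation}
\label{negative}
\tr\Pi Q(\psi)=\frac{|\beta|}{d_2}\bigl((d_2+1)g_3-d_2g_2\bigr)+\frac{(d_2+1)q_2-q_3}{d_2}\,g_3-\alpha g_1 .
\end{equation}
To see that the middle coefficient is nonnegative, expand
\[
T_3(z)=1+\frac{d_3}{z-x_3},\qquad
T_2(z)=1+\frac{d_2T_3(x_2)}{z-x_2}+\frac{d_3/(d_2+1)}{z-x_3}.
\]
A term $1/(z-x)$ of $T_a(z)$, with $0\le x\le L$, contributes to $q_a$ the amount
\[
\frac1{2L+1}\left(\frac{2L}{L+x}-\frac1{L+1-x}\right)=\frac{L-x}{(L+x)(L+1-x)}\ge0 .
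\]
Since $T_3(x_2)>0$, we get $q_2\ge q_3/(d_2+1)$. Each of the three terms of \eqref{negative} is now largest when $\psi=v$ and $\Pi$ projects onto the span of $e_2,e_3$. Their sum is then $q_2+q_3$, and \eqref{goal} follows.

Suppose instead that $\beta>0$ and $d_1>0$; again $d_2>0$. The map $M$ for the second row of $\mu$ has symbol $(1,d_1+1,0,\ldots,0)$. The map $A$ for the second row of the summand $\omega_1+d_2\omega_2$ has symbol $(0,d_2+1,1,\ldots,1)$. Proposition~\ref{unitary} gives
\[
(d_1+1)g_2-d_1g_1\le d_1+2,\qquad d_2g_2-(d_2+1)g_1\le d_2 .
\]
Put $h=d_1+d_2+1$. Together with $g_1\ge0$ and $g_2\le2$, these inequalities define a convex region with vertices
\[
(g_1,g_2)=(0,1),\qquad\Bigl(\frac{d_2}{h},\,1+\frac{d_2+1}{h}\Bigr),\qquad(1,2),
\]
and with unbounded edges in the directions $(0,-1)$ and $(1,0)$. The function $-\alpha g_1+\beta g_2+2q_3$ attains its maximum over this region at a vertex.

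To evaluate it there, note that $x_1-x_2=d_1+1$ gives
\[
(d_1+1)(\tau_1-1)(\tau_2-1)=d_2(\tau_1-1)-d_1(\tau_2-1).
\]
After multiplication by $\tau_3$, this rearranges to
\[
h\,(T_1-\tau_1\tau_3)=d_2(T_1-T_2)+(d_2+1)(T_2-T_3).
\]
By Proposition~\ref{subset}, it follows that $h\,(b_1-b_{\{1\}})=d_2\alpha-(d_2+1)\beta$. The values at the three vertices are thus
\begin{equation}
\label{three}
q_2+q_3,\qquad q_2+q_3+b_{\{1\}}-b_1,\qquad q_1+q_2 .
\end{equation}
In the present case, the only hypothesis of Theorem~\ref{fails} that can be false is \eqref{criterion}. So $b_{\{1\}}\le b_1$ by \eqref{beat-first}, and \eqref{goal} follows. This proves (b).

The argument also shows that the counterexamples with $m=1$ and $\ell=3$ are extremal. For them $b_{\{1\}}>b_1$, which forces $\beta>0$, and the middle value in \eqref{three} is the largest by \eqref{beat-last}. So the minimum of the sum of the two smallest eigenvalues of $N$ is exactly \eqref{test}, with $S=\{1\}$.

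\subsection*{Case (c)}
Here $L=\mu_2+1$ and $x_1\ge L+2$, and Lemma~\ref{coherent} reads
\[
N(v)=\diag(0,L,1,b_1),\qquad b_1=\frac{L+1}{L+x_1}\le\frac12 .
\]
Only $k=2$ remains, so we need $\sigma_2(N(\psi))\le L+1$. Let $N'$ be the corresponding map for the summand $(L,L-1)$ of $\mu$. Its symbol is $(0,L,1,\frac12)$, and so
\[
N=N'-\bigl(\tfrac12-b_1\bigr)\theta(\gamma_1)\le N'.
\]
Case (c) is thereby reduced to the following statement, proved in Section~\ref{casimir-section}.

\begin{proposition}
\label{base}
If $r=m=2$ and $\mu=(L,L-1)$, then $\sigma_2(N(\psi))\le L+1$ for all $\psi$.
\end{proposition}

\section{Proof of Lemma~\ref{coherent}}
\label{symbol-proof-section}

We derive a triangular recursion of the kind used by Perelomov and Popov \cite{PP}, treating both groups at once. Let $E_{ab}$ be the standard generators of $\mathfrak{gl}_n$. For $a\ne b$ in the case of $c_{ab}$, put
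\[
\begin{array}{lll}
F_{ab}=E_{ab},& c_{ab}=1&\text{for }\Un(n),\\[2pt]
F_{ab}=E_{ab}-\eta_a\eta_bE_{b'a'},& c_{ab}=1+\delta_{b,a'}&\text{for }\Sp(2r).
\end{array}
\]
Then $F_{ab}^*=F_{ba}$ and $F_{ab}e_b=c_{ab}e_a$ for $a\ne b$, while $F_{ab}v=0$ for $a<b$. Let $e_{ab}$ denote the matrix units on $V$, and consider the invariant operator
\[
K=\sum_{a,b}F_{ab}\otimes e_{ba}.
\]
The usual formula for the quadratic Casimir eigenvalue shows that $K$ acts by $x_a-r$ on the component of highest weight $\mu+\eps_a$. For $\Sp(2r)$ it acts by $-x_a-r$ on the component of highest weight $\mu-\eps_a$.

Let $P$ project onto the component $\mu+\eps_m$, and put $p_a=\|P(v\otimes e_a)\|^2$. We have
\[
K(v\otimes e_a)=F_{aa}v\otimes e_a+\sum_{b<a}\bigl(F_{ab}(v\otimes e_b)-c_{ab}\,v\otimes e_a\bigr).
\]
Take the inner product with $P(v\otimes e_a)$, and use $F_{ba}(v\otimes e_a)=c_{ab}\,v\otimes e_b$ for $b<a$. This yields
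\[
(L-r)p_a=\langle v,F_{aa}v\rangle\,p_a+\sum_{b<a}c_{ab}(p_b-p_a).
\]
For $\Un(n)$ and all $a$, and for $\Sp(2r)$ and $a\le r$, the equation becomes
\begin{equation}
\label{rec-one}
(L-x_a)p_a=\sum_{b<a}p_b .
\end{equation}
The other equations for $\Sp(2r)$ are
\begin{equation}
\label{rec-two}
(L+x_a)p_{a'}=p_a+\sum_{s=1}^rp_s+\sum_{s=a+1}^rp_{s'}\qquad(a\le r).
\end{equation}
For either group, the equations force $p_a=0$ for $a<m$ and determine the remaining entries from $p_m$. We have $p_m\ne0$, since otherwise Proposition~\ref{symbol} would give $P=0$.

It remains to check that $p_a=t_a$, $p_{a'}=b_a$ is a solution. The relation $(z-x_a)T_a=(z-x_{a+1})T_{a+1}-T_{a+1}$ telescopes to
\begin{equation}
\label{telescope}
(z-x_a)T_a(z)=z-1-\sum_{s=a+1}^rT_s(z).
\end{equation}
Taking $z=L+1$ and $a=m$ gives $t_1+\cdots+t_r=L$. With this, \eqref{telescope} at $z=L+1$ is \eqref{rec-one}. The instances $z=-L$ and $z=L+1$ can also be written as
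\begin{align*}
(L+x_a)y_a&=L+1+\sum_{s=a+1}^ry_s,\\
(L+x_a)t_a&=(2L+1)t_a-L+\sum_{s=a+1}^rt_s .
\end{align*}
Adding them with weights $2L/(2L+1)$ and $1/(2L+1)$ gives
\[
(L+x_a)b_a=t_a+L+\sum_{s=a+1}^rb_s,
\]
which is \eqref{rec-two}.\qed

\section{Proofs of Propositions~\ref{unitary} and~\ref{base}}
\label{casimir-section}

Both proofs use the same observation. Suppose that $H\ge0$ has a unit eigenvector $\Psi$ with eigenvalue $\lambda>0$, and that $\Pi$ is an orthogonal projection with $\Pi H\Pi\le\lambda'\Pi$, where $\lambda'\ge0$. Since $H\ge\lambda\Psi\Psi^*$, we have $\lambda\|\Pi\Psi\|^4\le\langle\Pi\Psi,H\Pi\Psi\rangle\le\lambda'\|\Pi\Psi\|^2$. Hence
\begin{equation}
\label{overlap}
\|\Pi\Psi\|^2\le\lambda'/\lambda .
\end{equation}

For a partition $\nu$, consider the $\Un(n)$-invariant operators
\[
K^+=\sum_{a,b}E_{ab}\otimes e_{ba}\ \text{ on }W_\nu\otimes V,\qquad
K^-=\sum_{a,b}E_{ab}\otimes\overline{e_{ab}}\ \text{ on }W_\nu\otimes\overline V.
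\]
The first acts on $W_{\nu+\eps_a}$ by $\nu_a-a+1$. The second acts on $W_{\nu-\eps_a}$ by $\nu_a+n-a\ge0$. If $U\subset V$ has dimension $k$, their compressions to $W_\nu\otimes U$ and $W_\nu\otimes\overline U$ are the analogous operators for the unitary group of $U$. Under this group, the constituents of $W_\nu$ are indexed by partitions with parts at most $\nu_1$. So, as quadratic forms,
\begin{equation}
\label{compress}
K^+\ge1-k\ \text{ on }W_\nu\otimes U,\qquad K^-\le\nu_1+k-1\ \text{ on }W_\nu\otimes\overline U .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{unitary}]
Passing to the dual representation, of highest weight $(-\mu_n,\ldots,-\mu_1)$, exchanges $M$ with $A$ and reverses symbols. So we only treat $A$. By \eqref{rec-one},
\begin{equation}
\label{partial-sum}
(x_m+1-x_a)p_a=p_1+\cdots+p_a,
\end{equation}
and for $a<n$ this equals $(x_m-x_{a+1})p_{a+1}$. This gives the stated ratios, and $p_m\ge\cdots\ge p_n>0$.

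Put $i=m+k-1$. If $i\ge n$, then $\sigma_k(A(v))=\tr A$ and we are done. Otherwise consider the summand
\[
\kappa=\omega_{m-1}+\sum_{s=m}^{i-1}d_s\omega_s
\]
of $\mu$, and let $A'$ be the map adding a box to its $m$-th row. By the formula for the ratios, we may normalize $A'$ to have symbol $(p_1,\ldots,p_i,p_i,\ldots,p_i)$. Then
\[
A=A'-\sum_{s=i}^{n-1}(p_s-p_{s+1})(1-\gamma_s)\le A'.
\]

Let $\nu=\kappa+\eps_m$, so that $\nu_1=\nu_m$, and put $\lambda=\nu_1+n-m$. Equation \eqref{partial-sum} for $\kappa$, with $a=n$, gives $\tr A'=\lambda p_i$. The operator $K^-$ acts by $\lambda$ on $W_\kappa\subset W_\nu\otimes\overline V$. As in \eqref{iota}, the trace of $A'(\psi)/\tr A'$ on $U$ is the squared norm of the projection of $\psi\in W_\kappa$ to $W_\nu\otimes\overline U$. By \eqref{overlap} and \eqref{compress},
\[
\sigma_k(A'(\psi))\le(\nu_1+k-1)p_i=\tr A'-(n-i)p_i=p_m+\cdots+p_i .\qedhere
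\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{base}]
Here $\nu=(L,L)$, and $V_\nu\otimes V=V_{(L+1,L)}\oplus V_\mu$. The operator $K$ of Section~\ref{symbol-proof-section}, taken for $\nu$, acts on these components by $L$ and $-L-3$. So $H=L-K$ is nonnegative and acts by $2L+3$ on $V_\mu$.

On $W_\nu\otimes V$ we have
\[
K=K^+-\sum_{a,b}\eta_a\eta_bE_{b'a'}\otimes e_{ba},
\]
and the unitary map $e_a\mapsto\eta_a\overline{e_{a'}}$ from $V$ to $\overline V$ carries the last sum to $K^-$. If $U\subset V$ is any plane, then \eqref{compress} gives
\[
H\le L+1+(L+1)=2L+2\quad\text{on }V_\nu\otimes U .
\]
By \eqref{overlap}, every output has $\sigma_2\le(2L+2)/(2L+3)$. Multiplying by $\tr N=L+\frac32$ gives the claim.
\end{proof}

\section{Proof of Proposition~\ref{subset}}
\label{fraction-section}

We use the classical formula for the fundamental Clebsch--Gordan coefficients of $\Un(\ell)$ \cite{BL,Gould}. Let $P_j$ project $W_\mu^{(\ell)}\otimes\CC^\ell$ onto the component of highest weight $\mu+\eps_j$, with $P_j=0$ if this weight is not dominant. Let $\psi$ be a unit vector in the $\Un(\ell-1)$-constituent of highest weight $\xi$, and put $k_s=\xi_s+r+1-s$. Then
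\begin{equation}
\label{CG}
\|P_j(\psi\otimes e_\ell)\|^2=\frac{\prod_{s=1}^{\ell-1}(x_j+1-k_s)}{\prod_{s=1,\,s\ne j}^{\ell}(x_j-x_s)} .
\end{equation}

Define a $\Un(\ell)$-covariant map $R_z$ by
\[
\langle u,R_z(\psi)u\rangle=\sum_{j=1}^\ell\frac{\|P_j(\psi\otimes u)\|^2}{z-1-x_j}\qquad(u\in\CC^\ell).
\]
For $u=e_\ell$, formula \eqref{CG} identifies this sum as a partial fraction expansion:\footnote{Evaluating a sum over addable boxes by partial fractions is a known device; see Kerov \cite{Kerov} and Carde, Loubert, Potechin and Sanborn \cite[\S\S5--6]{CLPS}.}
\[
\langle e_\ell,R_z(\psi)e_\ell\rangle=\frac{\prod_{s=1}^{\ell-1}(z-k_s)}{\prod_{s=1}^{\ell}(z-1-x_s)} .
\]
For $\psi=\psi_S$ we have $k_s=x_{s+1}+1$ if $s\in S$, and $k_s=x_s$ otherwise. Therefore
\begin{equation}
\label{R-value}
\langle e_\ell,R_z(\psi_S)e_\ell\rangle=\rho(z)\,\tau_\ell(z)\prod_{s\in S}\tau_s(z),
\end{equation}
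where $\rho(z)$ is a nonzero rational function that does not depend on $S$.

For $a\le\ell$, let $\pi\in\Un(\ell)$ be the permutation matrix that sends $e_a$ to $e_\ell$ and keeps the other basis vectors in order. Up to a phase, $\pi v=\psi_S$ with $S=\{a,\ldots,\ell-1\}$. By covariance and \eqref{R-value}, the $a$-th entry of the symbol of $R_z$ is $\rho(z)T_a(z)$.

Proposition~\ref{symbol} for $\Un(\ell)$ now shows that, on $W_\mu^{(\ell)}$, the map $R_z$ is $\rho(z)$ times the compression of $\mathcal T_z$ to $\CC^\ell$. Dividing \eqref{R-value} by $\rho(z)$ proves the proposition as an identity of rational functions. Neither side has a pole at $z=L+1$ or $z=-L$, the two values used above.\qed

\end{document}
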